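\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\def\Cas{\mathrm{Cas.}}
\def\Li{\mathrm{Li}_2}

\begin{document}

\title{\bf Three-Loop Correction to the Dirichlet Casimir Energy for $\lambda\phi^{4}$ Theory in Two Spatial Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the Casimir energy of an $N$-component scalar field with a
$\lambda\phi^4$ interaction, placed between two Dirichlet plates in two spatial
dimensions, is computed to order $\lambda^2$. This is one order beyond the
existing results. For every mass $m>0$ and separation $a$, the correction is
reduced to absolutely convergent integrals, without analytic continuation. The
second-order force has a finite massless limit, which we obtain in closed form.
For $N=1$ it is $\lambda^2[7\pi^2/32-\ln(16\mu a)]/(768\pi^3a)$, where $\mu$ is
the scale of the two-loop mass subtraction. We also find the large mass limit,
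including its non-logarithmic term, and the four-loop term $\lambda^3\ln a$ of
the force. These results determine all terms of the force that are singular as
$a\to0$.
\end{abstract}
\maketitle

\section{Introduction}

Boundaries change the vacuum energy of a quantum field, and the dependence of
this energy on their positions is observed as a force \cite{casimir,review}. For
an interacting field the force receives radiative corrections. In $\lambda\phi^4$
theory between Dirichlet plates, the correction of order $\lambda$ (two loops) was
studied by Symanzik \cite{symanzik} and, for critical films, by Krech and Dietrich
\cite{krech}. When the boundary conditions allow a zero mode, the next term is of
order $\lambda^{3/2}$ and follows from a resummation \cite{albuquerque,dgs}.
Dirichlet plates have no zero mode, and the next term requires the three-loop
vacuum diagrams.

In two spatial dimensions there are two first-order calculations. Cavalcanti,
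Farina and Barone \cite{cavalcanti} used the counterterms of the theory without
plates. They found a finite value at $m=0$, but their massive formula diverges as
$m\to0$. Gousheh, Moazzemi and Valuyan \cite{gmv} used a position dependent
counterterm and obtained a massive formula with a finite limit. Extensions to
other geometries, boundary conditions and dispersion relations
\cite{valuyan,borquez} are also of first order. The same model has been treated
nonperturbatively at $N=\infty$ \cite{largeN}. Recently, Ivanov \cite{ivanov}
studied its counterterms on a compact three-dimensional manifold with boundary,
but did not calculate a force. To our knowledge the Casimir energy of order
$\lambda^2$ has not been obtained.

In this paper we calculate this term for all masses and all $N$. The result is
Eq.\,(\ref{final}), and its massless and large mass limits are
Eqs.\,(\ref{masslessF}) and (\ref{largemass}). We then find the logarithmic term
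of order $\lambda^3$, which leads to the short distance expansion (\ref{short}).
All statements concern coefficients of the perturbation series. The new feature at
second order is the logarithmic divergence of the self-energy, which overlaps with
the divergences at the plates. We treat it in coordinate space, as Arnold and Zhai
did for thermal three-loop diagrams \cite{arnold}. A change of variables then
reduces the relevant diagram to moments of a single periodic propagator.

We use the counterterms of the theory without plates, so that the Lagrangian is
the same for every separation. The counterterm of Ref.\,\cite{gmv} depends on $a$
and therefore defines a different model. It cancels one of our two diagrams, and
we keep them separate so that the results cover that model as well.

The remaining divergences are removed by the box subtraction scheme
\cite{boyer,gmv}. Let $\mathcal E(a)$ be the regularized vacuum energy of a strip
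of width $a$. All energies and forces are per unit length of the plates. We compare
two pairs of plates, with separations $a$ and $b$, each centered in a box of width
$L$:
\begin{equation}\label{box}
E_\Cas(a)-E_\Cas(b)=\lim_{L\to\infty}\Big[\mathcal E(a)+2\mathcal E\big(\tfrac{L-a}{2}\big)
-\mathcal E(b)-2\mathcal E\big(\tfrac{L-b}{2}\big)\Big].
\end{equation}
Terms of $\mathcal E$ that are constant or linear in the width cancel identically,
with the same cutoffs in all regions. For $m>0$ we set $E_\Cas(\infty)=0$. The force
is $F=-\partial_aE_\Cas$. The leading term is well known \cite{review},
\begin{equation}\label{E0}
E^{(0)}_\Cas=\frac{N}{4\pi}\int_m^\infty\kappa\,d\kappa\,\ln\big(1-e^{-2\kappa a}\big).
\end{equation}
It equals $-N\zeta(3)/(16\pi a^2)$ at $m=0$ and behaves as $-Nmq/(8\pi a)$ for
$ma\gg1$. Here and below $q=e^{-2ma}$.

Section II contains the second-order calculation and its two limits. Section III
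gives the third-order logarithm, and Section IV summarizes the results. The
estimates, the large mass integrals and two independent checks are in the
Appendices.

\section{Second-order Radiative Correction}

The Euclidean Lagrangian is
\begin{equation}
\mathcal L=\tfrac12(\partial\phi)^2+\tfrac12(m^2+\delta_1+\delta_2)\phi^2
+\frac{\lambda}{4!}(\phi^2)^2,\qquad \phi|_{z=0}=\phi|_{z=a}=0,
\end{equation}
where $\phi$ has $N$ real components and $\delta_n$ is of order $\lambda^n$. Let
$\rho$ be the distance between two points in the two Euclidean directions along the
plates. Define $y(r)=e^{-mr}/r$, $y_j=y\big(\sqrt{\rho^2+(u-2aj)^2}\big)$ and
$\omega_n^2=m^2+n^2\pi^2/a^2$. The propagator is given by
\begin{gather}
4\pi G(x,x')=p(z-z',\rho)-p(z+z',\rho),\label{G}\\
p(u,\rho)=\sum_{j\in\mathbb Z}y_j=\frac{K_0(m\rho)}{a}+\tilde p(u,\rho),\qquad
\tilde p(u,\rho)=\frac2a\sum_{n\ge1}K_0(\omega_n\rho)\cos\frac{n\pi u}{a}.\label{p}
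\end{gather}
The counterterm $\delta_1$ cancels the tadpole of the theory without plates. What
remains of $G(x,x)$ is $-h(z)/4\pi$, where
\begin{equation}\label{h}
h(z)=p(2z,0)-t,\qquad t=2\sum_{j\ge1}y(2aj)=-\frac1a\ln(1-q).
\end{equation}

We regularize by keeping the vertices at a distance greater than $\eta$ from the
plates, and by requiring $\rho>\epsilon$ for a pair of vertices. We send $\eta$ to
zero first. At second order there are two diagrams. The basketball has four lines
joining two vertices and weight $-N(N+2)\lambda^2/144$. The chain has two lines
joining two tadpoles and weight $-N(N+2)^2\lambda^2/144$. Up to terms that cancel
in Eq.\,(\ref{box}), we therefore have
\begin{align}
\mathcal E^{(1)}&=\frac{N(N+2)\lambda}{384\pi^2}\int dz\,h^2,\label{E1def}\\
\mathcal E^{(2)}&=-\frac{N(N+2)\lambda^2}{18432\pi^3}\int dz\,dz'\int_\epsilon^\infty\rho\,d\rho\,
\Big[(4\pi G)^4+(N+2)h(z)h(z')(4\pi G)^2\Big]-\frac{N\delta_2}{8\pi}\int dz\,h.\label{E2def}
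\end{align}
Unfolding the image sum in the last term gives
\begin{equation}\label{inth}
\int_\eta^{a-\eta}h\,dz=-at-\gamma-\ln(2m\eta)+o(1),
\end{equation}
where $\gamma$ is Euler's constant.

We first record the first-order term. As shown in Appendix A,
\begin{equation}\label{E1}
E^{(1)}_\Cas=\frac{N(N+2)\lambda}{384\pi^2a}\bigg\{\ln^2(1-q)+\sum_{j\ge1}\frac{q^j}{j}
\Big[\ln(maj)+\gamma-e^{4maj}\Gamma(0,4maj)\Big]\bigg\},
\end{equation}
and this expression is continuous at $m=0$. There the braces take the value
\begin{equation}\label{c1}
c_1=\gamma^2+2\gamma_1-\frac{\pi^2}{12}=-0.6349208\ldots
\end{equation}
found in Eq.\,(61) of Ref.\,\cite{cavalcanti}, where $\gamma_1$ is the first
Stieltjes constant. The massive formula of that paper, its Eq.\,(57), lacks the
terms $\ln(maj)$ and $\Gamma(0,4maj)$. Its divergence at $m\to0$ is thus not caused
by the constant counterterm. For $N=1$, the result of Ref.\,\cite{gmv} equals
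$-E^{(1)}_\Cas-\lambda m\ln(1-q)/(64\pi^2)$, and the number reported there for the
massless case is $c_1$.

Next we fix $\delta_2$. Without plates, the second-order self-energy at momentum
$P$ is
\begin{equation}
\Sigma(P)=\delta_2-\frac{(N+2)\lambda^2}{288\pi^2}S(P),\qquad
S(P)=\frac1{4\pi}\int_{\rho>\epsilon}d^3x\,y(r)^3e^{iP\cdot x}.
\end{equation}
The average of $\ln\sin\theta$ over the sphere is $\ln2-1$. As $\epsilon\to0$, the
condition $\rho>\epsilon$ can therefore be replaced by $r>e\epsilon/2$. On the mass
shell and at zero momentum this gives
\begin{equation}\label{S}
S\big|_{P^2=-m^2}=\int_{e\epsilon/2}^\infty\frac{dr}{r}e^{-3mr}\frac{\sinh mr}{mr}
=-\gamma-\ln(4m\epsilon),\qquad S(0)=-\gamma-1-\ln\frac{3m\epsilon}{2}.
\end{equation}
We choose
\begin{equation}\label{delta2}
\delta_2=-\frac{(N+2)\lambda^2}{288\pi^2}\big[\gamma+\ln(4\mu\epsilon)\big].
\end{equation}
For $\mu=m$ the parameter $m$ is the physical mass to this order. That choice is
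singular at $m=0$, so the massless limit is taken at fixed $\mu$. The subtracted
value of $S(0)$ is $\ln(8\mu/3m)-1$. In the $\overline{\rm MS}$ scheme it is
$\ln(\bar\mu/3m)+1/2$, and the tadpole integral is $-m/4\pi$ \cite{farakos,braaten}.
The $\overline{\rm MS}$ parameters are thus
\begin{equation}\label{msbar}
\bar\mu=8e^{-3/2}\mu,\qquad \bar m^2(\bar\mu)=m^2+\frac{(N+2)\lambda m}{24\pi}.
\end{equation}

We now turn to the basketball. By Eq.\,(\ref{G}), $G^4$ is even and $2a$-periodic
in each of $z$ and $z'$. Its average over $[0,a]^2$ is hence its average over a
torus. The map $(z,z')\mapsto(u,v)=(z-z',z+z')$ covers this torus uniformly, so it
preserves averages. Consequently
\begin{equation}\label{moments}
\int_0^a\!\!\int_0^adz\,dz'\,(4\pi G)^4=\int_0^a\!\!\int_0^adu\,dv\,\big[p(u,\rho)-p(v,\rho)\big]^4
=2aM_4-8M_1M_3+6M_2^2=2a\tilde M_4+6\tilde M_2^2,
\end{equation}
where
\begin{equation}
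M_n(\rho)=\int_0^ap^n\,du,\qquad \tilde M_n(\rho)=\int_0^a\tilde p^{\,n}\,du .
\end{equation}
The last form holds because the constant mode of $p$ drops out of the difference
and $\tilde M_1=0$. As $a\to\infty$, $M_n$ tends to $Y_n(\rho)=\int_0^\infty y_0^n\,du$.
For $n=1$ we have exactly $M_1=Y_1=K_0(m\rho)$. The combination
$2aY_4-8Y_1Y_3+6Y_2^2$ cancels in Eq.\,(\ref{box}), which leaves
\begin{equation}\label{W}
W(\rho)=2a(M_4-Y_4)-8Y_1(M_3-Y_3)+6(M_2^2-Y_2^2).
\end{equation}
This function decays exponentially at large $\rho$. In Appendix A we show that
$\rho W=8at/\rho+O(\ln^2\rho)$ at small $\rho$. The resulting divergence depends on
$a$. However, by Eqs.\,(\ref{inth}) and (\ref{delta2}), the counterterm adds
$8at[\gamma+\ln(4\mu\epsilon)]$ to $\int_\epsilon^\infty\rho W d\rho$. The sum has
the finite limit
\begin{equation}\label{B}
\mathcal B(a)=\int_0^\infty d\rho\,\Big[\rho W(\rho)+8\ln(1-q)\frac{e^{-4\mu\rho}}{\rho}\Big].
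\end{equation}

For the chain we need the symmetric kernel $k(z,z')=\int_0^\infty\rho\,d\rho\,(4\pi G)^2$.
Parseval's identity gives $k=4\int_m^\infty\kappa\,d\kappa\,G_\kappa^2$, where
$G_\kappa$ is the Dirichlet Green's function of $-\partial_z^2+\kappa^2$. For $z<z'$
this is
\begin{equation}\label{k}
k(z,z')=\int_m^\infty\frac{d\kappa}{\kappa}\,e^{-2\kappa(z'-z)}\big(1-e^{-2\kappa z}\big)^2
(1-d_\kappa)^2,\qquad d_\kappa=\frac{e^{2\kappa z'}-1}{e^{2\kappa a}-1}.
\end{equation}
Setting $d_\kappa=0$ gives the kernel $k_\infty$ of a single plate. We use the
symmetries $z\leftrightarrow z'$ and $(z,z')\to(a-z,a-z')$, and subtract the
$a$-independent contribution of two isolated plates. The result is
\begin{equation}\label{C}
\mathcal C(a)=4\int_0^\infty dz'\int_0^{z'}dz\,\Big[\theta(a-z-z')\,h(z)h(z')k(z,z')
-y(2z)y(2z')k_\infty(z,z')\Big].
\end{equation}
Appendix A shows that this integral converges absolutely and that both cutoffs can
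be removed in it. Both $\mathcal B$ and $\mathcal C$ vanish as $a\to\infty$. For
every $m>0$ the second-order correction is therefore
\begin{equation}\label{final}
E^{(2)}_\Cas=-\frac{N(N+2)\lambda^2}{18432\pi^3}\Big[\mathcal B(a)+(N+2)\,\mathcal C(a)\Big].
\end{equation}

To obtain the massless limit we keep $b$ finite in Eq.\,(\ref{box}). Define
$V_a=2a(\tilde M_4-Y_4)+6\tilde M_2^2$, which differs from $W$ by a function
independent of $a$. Appendix A gives
\begin{equation}\label{Vest}
\rho^2V_a=8\big[at-K_0(m\rho)\big]+\frac{3\pi^2}{2}+O(\rho\ln^2\rho)\quad(\rho\to0),
\qquad \rho^2V_a=O(1/\rho)\quad(\rho\to\infty),
\end{equation}
uniformly for bounded $m$. By dominated convergence we may then let $m\to0$ under
the integral in $\mathcal B(a)-\mathcal B(b)$. In this limit $\rho^2V_a=v(\rho/a)$,
where
\begin{equation}
v(x)=8\Big(\gamma+\ln\frac x4\Big)+\frac{3\pi^2}{2}+O(x\ln^2x).
\end{equation}
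The integrals for the two configurations now differ only by a rescaling of $\rho$,
so only the behavior of $v$ near zero is needed:
\begin{align}
\mathcal B(a)-\mathcal B(b)&\to\lim_{\epsilon\to0}\bigg\{\int_{\epsilon/a}^{\epsilon/b}\frac{dx}{x}v(x)
-8\big[\gamma+\ln(4\mu\epsilon)\big]\ln\frac ab\bigg\}\nonumber\\
&=\int_b^a\frac{da'}{a'}\Big[\frac{3\pi^2}{2}-8\ln(16\mu a')\Big].\label{B0}
\end{align}

The same argument applies to the chain, whose bounds are also uniform in $m$. At
$m=0$, the first term in the integrand of Eq.\,(\ref{C}) is $a^{-2}$ times a
function of $z/a$ and $z'/a$. Near the origin it approaches
$-\ln(1-z^2/z'^2)/(4zz')$. Imposing $z'>\eta$ and rescaling, we find
\begin{equation}\label{C0}
\mathcal C(a)-\mathcal C(b)\to-\int_{\eta/a}^{\eta/b}\frac{dz'}{z'}\int_0^1\frac{dx}{x}\ln(1-x^2)
=\frac{\pi^2}{12}\ln\frac ab .
\end{equation}
Combining Eqs.\,(\ref{final}), (\ref{B0}) and (\ref{C0}) gives
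\begin{equation}\label{masslessE}
\lim_{m\to0}\Big[E^{(2)}_\Cas(a)-E^{(2)}_\Cas(b)\Big]=\frac{N(N+2)\lambda^2}{4608\pi^3}
\Big[\ln(16\mu a)-\frac{(N+20)\pi^2}{96}\Big]^2-\{a\to b\}.
\end{equation}
The second-order force of the massless field is thus
\begin{equation}\label{masslessF}
F^{(2)}=\frac{N(N+2)\lambda^2}{2304\pi^3a}\Big[\frac{(N+20)\pi^2}{96}-\ln(16\mu a)\Big].
\end{equation}
Appendix C reproduces both contributions with other regulators. One cannot send $b$
to infinity in Eq.\,(\ref{masslessE}). This is expected, since the expansion
parameter of a massless strip of width $b$ is $\lambda b$. The force, and the work
done between any two finite separations, are finite.

In the opposite limit $ma\gg1$ we set $\mu=m$. Let
\begin{equation}
\ell=\ln(ma)+\gamma,\qquad \alpha=\frac{(N+2)\lambda}{96\pi m},\qquad
J=\int_2^\infty\frac{\ln(s^2-1)}{s^2-2}\,ds\simeq1.866 .
\end{equation}
The calculation in Appendix B gives
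\begin{align}
\mathcal B&=\frac{6q}{ma}\Big[\ell+2+2\ln2-2J+o(1)\Big],\label{Binf}\\
\mathcal C&=\frac{q}{4ma}\Big[3\ell^2+4\ell\ln2+c_0+o(1)\Big],\qquad
c_0=4\ln^22-8\ln2-\frac{\pi^2}{6}.\label{Cinf}
\end{align}
Together with Eqs.\,(\ref{E0}) and (\ref{E1}), these yield
\begin{equation}\label{largemass}
E_\Cas\simeq-\frac{Nm}{8\pi a}e^{-2ma}\bigg\{1-2\alpha\ell+\alpha^2\Big[3\ell^2+4\ell\ln2+c_0
+\frac{24}{N+2}\big(\ell+2+2\ln2-2J\big)\Big]+O(\alpha^3)\bigg\}.
\end{equation}

Finally, the position dependent counterterm of Ref.\,\cite{gmv} cancels the whole
tadpole and hence removes the chain. If it is supplemented by Eq.\,(\ref{delta2}),
the second-order energy of that model is Eq.\,(\ref{final}) without $\mathcal C$.
Its massless limit follows by replacing $N+20$ with $18$ in Eqs.\,(\ref{masslessE})
and (\ref{masslessF}).

\section{Third-order Logarithmic Correction}

The logarithm at the next order follows from the renormalization group. We adapt
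the argument used by Braaten and Nieto for the thermal free energy \cite{braaten}.
We work in the $\overline{\rm MS}$ scheme and treat both $\bar m^2$ and $\lambda$ as
perturbations. The expansion in the strip is infrared finite, because its lowest
mode has mass $\pi/a$.

We rely on the standard result that the divergences are removed by the bulk
counterterms together with local terms on the plates allowed by power counting
\cite{symanzik,diehl}. Here a term on a plate carries at least one factor of
$\lambda$ or $\bar m^2$, so its operator has dimension at most one. It is either a
constant, which exerts no force, or $\phi^2$, which vanishes on the plate. Only the
mass and the constant $\Omega$ in the bulk Lagrangian remain, and they run according
to
\begin{equation}\label{rg}
\bar\mu\frac{d\bar m^2}{d\bar\mu}=\frac{(N+2)\lambda^2}{288\pi^2},\qquad
\bar\mu\frac{d\Omega}{d\bar\mu}=-\frac{N(N+2)(N+8)}{27}\,\frac{\lambda^3}{49152\pi^2}.
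\end{equation}
The first equation follows from Eq.\,(\ref{delta2}). The second, known for $N=1$
from Ref.\,\cite{braaten}, comes from the only four-loop vacuum diagram without
tadpoles,
\begin{equation}
\frac{N(N+2)(N+8)}{27}\,\frac{\lambda^3}{48}\int\frac{d^3P}{(2\pi)^3}\,\Pi(P)^3,
\end{equation}
in which the one-loop bubble behaves as $\Pi\simeq1/(8P)$ at large $P$.

The force is $F=e_{\rm bulk}-\partial_a\mathcal E$, where the bulk energy density
$e_{\rm bulk}$ is independent of $a$. The quantity $\partial_a\mathcal E$ is
independent of $\bar\mu$, so we evaluate it at $\bar\mu=1/a$. By dimensional
analysis, its terms of order $a^0$ are then
\begin{equation}\label{a0}
\Omega(1/a)+c\,\lambda\bar m^2(1/a)+c'\lambda^3,
\end{equation}
with pure numbers $c$ and $c'$. All further terms vanish as $a\to0$.

Only $c$ enters the logarithm, and it is fixed by the two-loop diagram
$\frac{1}{24}N(N+2)\lambda\int G(x,x)^2dz$. With $\xi=z/a$, Eqs.\,(\ref{G})--(\ref{h})
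give
\begin{equation}
-4\pi G(x,x)=-\frac{1}{2a}\big[2\gamma+\psi(\xi)+\psi(1-\xi)\big]+\bar m^2a\,\xi(1-\xi)+O(\bar m^4),
\end{equation}
where $\psi$ is the digamma function. We use
$\int_0^1\xi(1-\xi)\psi(\xi)\,d\xi=-2\ln A$, where $A$ is Glaisher's constant, and
obtain
\begin{equation}\label{c}
c=\frac{N(N+2)}{1152\pi^2}\,(12\ln A-\gamma).
\end{equation}
A single mass insertion contributes $-N\bar m^2\ln a/(8\pi)$ to the energy, by the
massless limit of Eq.\,(\ref{inth}). Collecting Eqs.\,(\ref{c1}), (\ref{msbar}),
(\ref{masslessF}) and (\ref{rg})--(\ref{c}), we find for $a\to0$ at fixed $\lambda$
and $\bar m^2$
\begin{align}
F={}&-\frac{N\zeta(3)}{8\pi a^3}+\frac{N(N+2)c_1\lambda}{384\pi^2a^2}
+\frac{N}{8\pi a}\bigg\{\bar m^2(\bar\mu)+\frac{(N+2)\lambda^2}{288\pi^2}
\Big[\frac{(N+20)\pi^2}{96}-\frac32-\ln(2\bar\mu a)\Big]\bigg\}\nonumber\\
&+\frac{N(N+2)\lambda^3}{1327104\pi^4}\Big[4(N+2)(12\ln A-\gamma)-(N+8)\pi^2\Big]\ln(\lambda a)+O(a^0).
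\label{short}
\end{align}
The omitted constant contains $e_{\rm bulk}$, which is not perturbative near the
critical point.

As an application, take $N=1$ at the bulk critical point. The lattice calculation
of Ref.\,\cite{sun} locates this point at $\bar m^2(\lambda/3)=0.0015249(48)\lambda^2$.
With that input, Eq.\,(\ref{short}) has no free parameter other than $\lambda a$:
\begin{align}
F=-\frac{\zeta(3)}{8\pi a^3}\Big\{1&+1.051\times10^{-2}\,\lambda a
+8.78\times10^{-4}(\lambda a)^2\big[\ln(\lambda a)-2.509(5)\big]\nonumber\\
&+2.91\times10^{-5}(\lambda a)^3\ln(\lambda a)+O\big((\lambda a)^3\big)\Big\}.
\end{align}

\section{Conclusion}

We have extended the Dirichlet Casimir energy of $\lambda\phi^4$ theory in two
spatial dimensions from first to second order in the coupling, for every mass and
every number of components. The counterterms of the theory without plates and the
box subtraction suffice to make it finite. The force stays finite in the massless
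limit, where it is elementary. With the third-order logarithm, all terms of the
force that grow as the plates approach each other are known. We have not calculated
the constant term of order $\lambda^3$.

At large separation the expansion parameter is $\alpha\ln(ma)$. The leading
logarithms in Eq.\,(\ref{largemass}) are the first three terms of
$(1+\alpha\ell)^{-2}$. This suggests that the exact energy is suppressed by a factor
proportional to $1/\ln^2(ma)$ relative to the free one, as is known for even-even
correlations of the three-dimensional Ising model above its critical temperature
\cite{ott}. We have established this pattern only through order $\lambda^2$.

\appendix
\section{Estimates and the First-order Term}

In this Appendix $a$ is fixed, and the constants in all $O$ terms are uniform for
$0<m\le m_0$. Let $0\le u\le a$, $\rho\le a$ and $r^2=u^2+\rho^2$. When the images
$j$ and $-j$ are added, their terms linear in $u$ cancel. The second derivatives of
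$y_j$ are $O(|j|^{-3})$. Hence
\begin{equation}\label{local}
p=y(r)+t+O(r^2),\qquad \tilde p=y(r)+\tau+O(r^2),\qquad h(z)=y(2z)+O(z^2)\quad(z\le a/2),
\end{equation}
where $a\tau=at-K_0(m\rho)$. We have $\tau=O(\ln\rho)$ at small $\rho$, and
$a\tau\to\gamma+\ln(\rho/4a)$ as $m\to0$.

We start with the basketball. For $\rho\to0$,
\begin{equation}
\int_0^ay^3du=\frac1{\rho^2}+O\Big(\frac1\rho\Big),\qquad
\int_0^ay^2du=\frac{\pi}{2\rho}+O(\ln\rho),\qquad \int_0^ay\,du=O(\ln\rho).
\end{equation}
Inserting Eq.\,(\ref{local}) into the moments therefore gives
\begin{equation}
\tilde M_4=Y_4+\frac{4\tau}{\rho^2}+O\Big(\frac{\ln^2\rho}{\rho}\Big),\qquad
\tilde M_2=\frac{\pi}{2\rho}+O(\ln^2\rho),
\end{equation}
which is the first part of Eq.\,(\ref{Vest}). The second part follows from
$|\tilde p|\le\frac2a\sum_nK_0(n\pi\rho/a)$ and $Y_4\le\pi/(4\rho^3)$. At fixed $m>0$
the same integrals give
\begin{equation}
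\rho^2(V_a-W)=\rho^2(6Y_2^2-8Y_1Y_3)=\frac{3\pi^2}{2}-8K_0(m\rho)+O(\rho\ln\rho).
\end{equation}
Thus $\rho W=8at/\rho+O(\ln^2\rho)$ at fixed $m>0$, as stated in the text.

For the chain, let $z<z'$. Since $0\le d_\kappa\le1$, Eq.\,(\ref{k}) and Frullani's
integral give
\begin{equation}\label{kb}
0\le k\le k_\infty\le k_\infty\big|_{m=0}=-\ln\Big(1-\frac{z^2}{z'^2}\Big).
\end{equation}
For $z'\le a/2$ we also have
\begin{equation}
k_\infty-k\le8z^2\int_0^\infty\kappa\,d_\kappa\,d\kappa=O(z^2z').
\end{equation}
In this region the integrand of Eq.\,(\ref{C}) is $O(z)+O(z'^2/z)\,k_\infty$, which
is integrable by Eq.\,(\ref{kb}). For $a/2<z'<a-z$ we have $h(z)h(z')=O(z^{-2})$, and
Eq.\,(\ref{kb}) again gives an integrable bound. The subtracted term decays
exponentially for $m>0$, and it is absent from $\mathcal C(a)-\mathcal C(b)$. The
strip propagator is nonnegative and does not exceed that of a single plate.
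Restricting to $\rho>\epsilon$ therefore decreases both $k$ and $k_\infty-k$, and
dominated convergence removes both cutoffs.

For the first-order term, set $u=2z$ and $D=2aj$. Then
$\int_\eta^{a-\eta}h^2dz=\int_{2\eta}^a[p(u,0)-t]^2du$. Unfolding the sums and using
partial fractions, we find
\begin{equation}
\int_{2\eta}^ap^2du=\int_{2\eta}^\infty y^2du+\sum_{j\ge1}\frac{2e^{-mD}}{D}
\Big[\ln\frac{D}{8m\eta^2}-\gamma-e^{2mD}\Gamma(0,2mD)\Big]+o(1).
\end{equation}
The first term on the right is independent of $a$. The other two terms of the square
contribute $2t[\gamma+\ln(2m\eta)]+at^2$. Since $t=\sum_j2e^{-mD}/D$, the dependence
on $\eta$ cancels and Eq.\,(\ref{E1}) follows. The same quantity can be written as
$\int_0^a[(p-t)^2-y^2]\,du-\int_a^\infty y^2du$, which is continuous at $m=0$ by
Eq.\,(\ref{local}).

\section{Calculation of the Large Mass Terms}

We begin with $\mathcal B$ at $\mu=m$. Unfolding gives
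$M_n=\frac12\int_{-\infty}^\infty y_0\,p^{n-1}du$. Up to powers of $a$, a product of
images $y_{j_1}\cdots y_{j_n}$ is of order $\exp(-m\min_u\sum_i|u-2aj_i|)$. Only
products in which one factor is displaced by one step contribute at order $q$, so
\begin{equation}\label{Wq}
W\simeq\int_{-\infty}^\infty du\,\big[8a\,y_0^3y_1-24Y_1\,y_0^2y_1+12Y_2\,y_0y_1\big].
\end{equation}
The average of $y_1$ over a sphere of radius $r<2a$ about the origin is
$y(2a)\sinh(mr)/(mr)$. The first term therefore produces the on-shell integral
(\ref{S}), and it cancels the counterterm at this order.

In the second term $y_1/y(2a)\to e^{mu}$. We use
\begin{gather}
y^2=\int_{2m}^\infty ds\,\frac{e^{-sr}}{r},\qquad
\int_{-\infty}^\infty du\,\frac{e^{-sr+mu}}{r}=2K_0\big(\rho\sqrt{s^2-m^2}\big),\nonumber\\
\int_0^\infty\rho\,d\rho\,K_0(\omega\rho)K_0(\omega'\rho)=\frac{\ln(\omega/\omega')}{\omega^2-\omega'^2},
\label{KK}
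\end{gather}
and find the contribution $-12Jq/(ma)$.

In the third term, the $u$ integral is twice the integral over $u<a$, where
$y_1\simeq qe^{mu}/(2a-u)$. We write $1/(2a-u)=[1+u/(2a-u)]/2a$. The first part gives
\begin{equation}
\int_{-\infty}^a\frac{du}{r}\,e^{-m(r-u)}=\Gamma\big(0,m\sqrt{a^2+\rho^2}-ma\big),
\end{equation}
and the corresponding integral of the second part tends to $\ln2$. Hence
$\int y_0y_1du\simeq(q/a)[\ln(4a/m\rho^2)-\gamma]$. In spherical coordinates,
\begin{equation}
\int_0^\infty\rho\,Y_2\,d\rho=\frac1{2m},\qquad
\int_0^\infty\rho\ln(m\rho)\,Y_2\,d\rho=-\frac{1+\gamma}{2m}.
\end{equation}
The third term thus contributes $6q(\ell+2+2\ln2)/(ma)$, and Eq.\,(\ref{Binf})
follows.

For $\mathcal C$ we use the variables $x=2mz$, $X=2ma$ and $\sigma=\kappa/m$, and we
set $\Lambda=\ln X+\gamma=\ell+\ln2$. With $f(x)=e^{-x}/x$ and $\bar f(x)=f(X-x)$,
\begin{equation}
h/m=f+\bar f+\chi,\qquad \chi=-2f(X)+f(X+x)+f(2X-x)+O(q^2).
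\end{equation}
Write $\langle f,kg\rangle=\int dx\,dx'f(x)k(x,x')g(x')$. Dropping terms of order
$q^2$, we have
\begin{equation}
\frac{2X}{q}\,\mathcal C=\frac Xq\Big[\langle f,k\bar f\rangle_{x<x'}+\langle f,k\bar f\rangle_{x>x'}
+2\langle f,k\chi\rangle+\langle f,(k-k_\infty)f\rangle\Big]\equiv T_1+T_2+T_3+T_4 .
\end{equation}
We evaluate each $T_i$ up to terms that vanish as $X\to\infty$.

In $T_1$ we may replace $1-d_\kappa$ by $1-e^{-\sigma(X-x')}$. Then $T_1/X$ is a
convolution, whose Laplace transform in $X$ is
\begin{equation}
\int_1^\infty\frac{d\sigma}{\sigma}\,\frac{\varphi_\sigma(\nu)^2}{\nu+\sigma-1},\qquad
\varphi_\sigma(\nu)=\int_0^\infty\frac{dx}{x}e^{-\nu x}(1-e^{-\sigma x})^2
=\ln\frac{(\nu+\sigma)^2}{\nu(\nu+2\sigma)}.
\end{equation}
This transform is analytic away from the negative real axis, so large $X$ is
governed by $\nu\to0$. With $w=-\ln\nu$, it behaves there as
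$w(w-\ln2)^2+2\zeta(2)w+\text{const}$. The inverse transform of $\nu^{-s}$ is
$X^{s-1}/\Gamma(s)$. Differentiation at $s=0$ shows that $w$, $w^2$ and $w^3$
correspond to $1/X$, $2\Lambda/X$ and $3[\Lambda^2-\zeta(2)]/X$. Therefore
\begin{equation}\label{T1}
T_1=3\ell^2+2\ell\ln2-\zeta(2).
\end{equation}

In $T_2$ we set $s=x-x'$ and use
\begin{equation}
\frac Xq f(x)\bar f(x')=\frac{Xe^{-s}}{X+s}\Big[\frac1x+\frac1{X-x'}\Big].
\end{equation}
The two terms contribute equally. In the first one, replacing $k$ by $k_\infty$ and
$X/(X+s)$ by $1$ causes an error $O(\ln X/X)$. Hence
$T_2=2\int_1^\infty Q_+\,d\sigma/\sigma$, where
\begin{equation}
Q_\pm=\int_0^Xdx\,f(x)\int_0^xdx'\,e^{\pm x'}e^{-\sigma(x-x')}\big(1-e^{-\sigma x'}\big)^2 .
\end{equation}
For large $X$, elementary integration gives
\begin{align}
Q_+&=\frac{\Lambda+\ln(1+\sigma)}{1+\sigma}-2\ln\frac{1+\sigma}{\sigma}
+\frac{1}{\sigma-1}\ln\frac{2\sigma}{1+\sigma},\nonumber\\
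Q_-&=\frac{\ln2}{1+\sigma}-2\ln\frac{2+\sigma}{1+\sigma}+\frac1{\sigma-1}\ln\frac{1+\sigma}{2}.
\end{align}

In $T_3$ the function $X\chi/q$ is bounded and tends to $-2+e^{-x}$. The identity
$\int G_\kappa^2dz'=-\partial G_\kappa(z,z)/\partial\kappa^2$ gives
$\int k_\infty dx'=2(1-e^{-x})$. The constant $-2$ therefore contributes $-8\ln2$.
The term $e^{-x}$ contributes
$2\int_1^\infty[Q_-+\varphi_\sigma(2)/(1+\sigma)]\,d\sigma/\sigma$. Thus
\begin{align}
T_2+T_3&=-8\ln2+2\int_1^\infty\frac{d\sigma}{\sigma}\Big[\frac{\ell+2\ln(2+\sigma)}{1+\sigma}
-2\ln\frac{2+\sigma}{\sigma}+\frac{\ln\sigma}{\sigma-1}\Big]\nonumber\\
&=2\ell\ln2-8\ln2+4\ln^22+\pi^2+8\Li(-\tfrac12)+4\Li(-2).\label{T23}
\end{align}
Here we used
\begin{equation}
\int_1^\infty\frac{\ln(2+\sigma)}{\sigma(1+\sigma)}\,d\sigma=\ln^22+\zeta(2)+2\Li(-\tfrac12),\qquad
\int_1^\infty\frac{d\sigma}{\sigma}\ln\frac{2+\sigma}{\sigma}=-\Li(-2).
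\end{equation}

In $T_4$ we have $(1-d_\kappa)^2-1\simeq-2e^{-\sigma X}(e^{\sigma x'}-1)$ for $x<x'$,
and the $\sigma$ integral is dominated by $\sigma=1$. This gives
\begin{equation}\label{T4}
T_4=-4\int_0^\infty\frac{dx'}{x'}\big(e^{-x'}-e^{-2x'}\big)\int_0^{x'}\frac{dx}{x}(1-e^{-x})^2
=-\pi^2-8\Li(-\tfrac12)-4\Li(-2).
\end{equation}
The last step follows from
\begin{equation}
\int_0^\infty\frac{dx'}{x'}\,e^{-sx'}\int_0^{x'}\frac{dx}{x}\big(1-e^{-s'x}\big)=-\Li(-s'/s).
\end{equation}
The dilogarithms cancel in the sum of Eqs.\,(\ref{T1}), (\ref{T23}) and (\ref{T4}),
and we obtain Eq.\,(\ref{Cinf}).

\section{Checks of the Massless Result}

We first recompute the basketball directly at $m=0$, without using
Eq.\,(\ref{moments}). We replace $\rho>\epsilon$ by $|z-z'|>\epsilon/2$. This leaves
$\delta_2$ unchanged, since the spherical average of $\ln|\cos\theta|$ is $-1$. We
also reverse the order of limits, sending $\epsilon\to0$ at fixed $z$ and then
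integrating over $\eta<z<a-\eta$. For a single plate, with $u=|z-z'|$ and $v=z+z'$,
\begin{equation}
\int_0^\infty\rho\,d\rho\,(4\pi G)^4=\frac1{2u^2}+\frac1{2v^2}-\frac4{uv}+\frac{6\ln(v/u)}{v^2-u^2}.
\end{equation}
On integration over $z'>0$, the first two terms together give the bulk value. The
other two give $-(4/z)\ln(4z/\epsilon)$ and $3\pi^2/(4z)$. Adding the counterterm
$-8h[\gamma+\ln(4\mu\epsilon)]$ with $h=1/2z$, we find the density
\begin{equation}\label{dens}
\frac1z\Big[\frac{3\pi^2}{4}-4\gamma-4\ln(16\mu z)\Big].
\end{equation}
In the strip, the density has the form $a^{-1}\beta(z/a)-8h(z)\ln(\mu a)$ and
approaches Eq.\,(\ref{dens}) near each plate. At $m=0$, Eq.\,(\ref{inth}) reads
$\int h\,dz=\ln(a/\eta)-\gamma$. Hence
\begin{equation}
a\,\partial_a\mathcal B=2\Big[\frac{3\pi^2}{4}-4\gamma-4\ln\frac{16\eta}{a}\Big]
-8\Big[\ln\frac a\eta-\gamma\Big]-8\ln(\mu a)=\frac{3\pi^2}{2}-8\ln(16\mu a),
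\end{equation}
in agreement with Eq.\,(\ref{B0}).

The chain can be recomputed as a mode sum. By Eq.\,(\ref{KK}), before subtraction it
equals
\begin{equation}
4\sum_{n,l\ge1}h_{nl}^2\,\frac{\ln(\omega_n/\omega_l)}{\omega_n^2-\omega_l^2},\qquad
h_{nl}=\frac2a\int_0^adz\,h\sin\frac{n\pi z}{a}\sin\frac{l\pi z}{a}.
\end{equation}
At $m=0$ and $n\ne l$, we have $ah_{nl}=\ln[(n+l)/|n-l|]$ for even $n+l$, and
$h_{nl}=0$ for odd $n+l$. The diagonal sum converges. With a fixed cutoff on
$\omega_n$ and $\omega_l$, the coefficient of $\ln a$ is
\begin{equation}
\frac4{\pi^2}\int_0^1dx\,\ln^2\Big(\frac{1+x}{1-x}\Big)\frac{\ln(1/x)}{1-x^2}
=\frac{2}{\pi^2}\int_0^\infty ds\,s^2\ln\coth\frac s2=\frac{\pi^2}{12},
\end{equation}
in agreement with Eq.\,(\ref{C0}).

\end{document}
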